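\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\Se}{\mathcal{S}_{\partial e}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title{A short proof of the $L_p$ relative removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05C35, 05C65.}
\thanks{\textit{Key words}: relative removal lemma, cut norm, weak regularity, densification.}

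\begin{abstract}
We give a short proof of the relative removal lemma of Dodos, Kanellopoulos and Karageorgos. It uses no sparse regularity lemma
and no bounded approximation of the given hypergraph, and it shows that their nonatomicity hypothesis can be dropped.
We also reprove their counting and regularity lemmas.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\noindent 1.1. The subject of this paper is a theorem of Dodos, Kanellopoulos and Karageorgos \cite[Theorem 2.2]{DKK}:
the hypergraph removal lemma remains true relative to sparse majorants which imitate functions in $L_p$, for any $p>1$.
Our aim is to derive this theorem from the dense removal lemma as directly as possible.
\medskip

\noindent 1.2. The dense removal lemma is due to Gowers \cite{Go} and to Nagle, R\"odl, Schacht and Skokan \cite{NRS,RSk}.
Building on the work of Green and Tao \cite{GT}, Tao \cite{Tao2} transferred it to majorants which imitate the constant function $1$.
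Conlon, Fox and Zhao \cite{CFZ} then weakened his hypotheses and simplified the proof; see \cite{Co} for a recent survey.
In these arguments a function $f$ lying below the majorant is approximated by a bounded function, its \emph{dense model},
and the dense removal lemma is applied to the model.

For $p<\infty$ a bounded model need not exist. This obstacle is overcome in \cite{DKK}, the only earlier proof of the general
case that we know, by proving a strong regularity lemma in $L_p$ and discarding the part of $f$ on which the structured component is large.
\medskip

\noindent 1.3. Our main observation is that the model does not have to be bounded. Let $0\le f\le\nu$. The ratio $f/(1+\nu)$ takes values
in $[0,1]$, and so the ordinary weak regularity lemma applies to it, with respect to the measure of density $1+\nu$.
We get a step function $a$ with values in $[0,1]$ such that
\begin{equation}\label{e1.1}
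f\approx a\,(1+\nu)\ge a,
\end{equation}
where the approximation is in the cut norm and the inequality is pointwise. If $f$ has few copies of a given hypergraph,
then so does $a(1+\nu)$ by a counting lemma, and hence so does $a$. The dense removal lemma can now be applied to a level set of~$a$.
\medskip

\noindent 1.4. We work in the setting of \cite{Tao1,DKK}. Let $n\ge r\ge 2$ and $[n]=\{1,\dots,n\}$.
\begin{defn}\label{d1.1}
An \emph{$r$-uniform hypergraph system} $\mathscr{H}$ consists of probability spaces $(X_i,\Sigma_i,\mu_i)$, $i\in[n]$, together with
a family $\calh$ of $r$-element subsets of\, $[n]$. It is \emph{$\eta$-nonatomic} if none of these spaces has an atom of measure greater than $\eta$.
\end{defn}
Write $(\bbx,\bmu)$ for the product of the $n$ spaces. For $e\subseteq[n]$, let $\calb_e$ be the $\sigma$-algebra on $\bbx$ generated by the
coordinates in $e$; thus $\ave(\,\cdot\,|\,\calb_e)$ integrates out the other coordinates. For $e\in\calh$, let $\partial e$ be the set of
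$(r-1)$-element subsets of $e$, and let $\Se$ consist of all sets $\bigcap_{d\in\partial e}A_d$ with $A_d\in\calb_d$.
The \emph{cut norm} of $u\in L_1(\bbx,\calb_e,\bmu)$ is
\[ \|u\|_{\Se}=\sup_{A\in\Se}\Big|\int_A u\,d\bmu\Big|. \]
An \emph{$e$-partition} is a finite partition of $\bbx$ into members of $\Se$. Since $\Se$ is closed under intersections, the
common refinement of two $e$-partitions is an $e$-partition. Also, any sets $A_d\in\calb_d$ $(d\in\partial e)$ generate an $e$-partition with
at most $2^r$ cells.


\section{Statement of the main results}

\noindent 2.1. \textbf{Relative removal lemma.} Our main goal is the following theorem. The notion of a
$(C,\eta,p)$-pseudorandom family is exactly that of \cite{DKK}, and is recalled in Section~4.
\begin{thm}\label{t2.1}
Given $n\ge r\ge 2$, $C\ge 1$, $1<p\le\infty$ and $0<\ee\le 1$, there are $\eta,\delta>0$ and a positive integer $k$ for which the following holds.
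Suppose that $\langle\nu_e:e\in\calh\rangle$ is a $(C,\eta,p)$-pseudorandom family in an $r$-uniform hypergraph system on $[n]$,
and that $f_e$ $(e\in\calh)$ are $\calb_e$-measurable functions with $0\le f_e\le\nu_e$ and
\[ \int\prod_{e\in\calh}f_e\,d\bmu\le\delta. \]
Then there are sets $F_e\in\calb_e$ such that
\begin{equation}\label{e2.1}
\bigcap_{e\in\calh}F_e=\emptyset \quad\text{and}\quad \int_{\bbx\setminus F_e}f_e\,d\bmu\le\ee \ \text{ for all } e\in\calh.
\end{equation}
In addition, these sets have \emph{complexity at most $k$}. This means that one can assign to each subset $d$ of an edge of\, $\calh$ a partition
$\calp_d\subseteq\calb_d$ of\, $\bbx$ with at most $k$ cells, so that each $F_e$ lies in the algebra generated by $\bigcup_{d\subsetneq e}\calp_d$.
\end{thm}
This is \cite[Theorem 2.2]{DKK}, except that there the system is also assumed to be $\eta$-nonatomic. The proof occupies Sections 3--6.
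Apart from textbook facts, it quotes only the dense removal lemma. That lemma is quoted in \cite{CFZ,DKK,Tao2} as well,
and it is the special case $\nu_e=1$ of the theorem.

Regularizing with respect to a nonuniform measure is not a new idea. Trevisan, Tulsiani and Vadhan \cite{TTV} derive the dense model theorem from
a regularity lemma valid for arbitrary distributions; see also \cite{CDV}. For random sets, Nenadov \cite{Ne} likewise compares a sparse set with
the trace of a simple set on the host. The simplification here comes from stopping at the unbounded function in \eqref{e1.1} and using
the pointwise inequality. This replaces the $L_p$ regularity theory of \cite[Sections 4 and 5]{DKK} and the truncation in
\cite[Proposition 7.2]{DKK}. In the setting of \cite{CFZ}, it replaces the sparse weak regularity lemma.
\medskip

\noindent 2.2. \textbf{Relative counting lemma.} Given $\langle\nu_e:e\in\calh\rangle$, put
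\[ w_e=1+\nu_e. \]
We call a family $u=\langle u_e:e\in\calh\rangle$ \emph{dominated} if each $u_e$ is $\calb_e$-measurable and $|u_e|\le w_e$,
and we write $\Lambda(u)=\int\prod_{e\in\calh}u_e\,d\bmu$.
\begin{thm}\label{t2.2}
Let $\langle\nu_e:e\in\calh\rangle$ be $(C,\eta,p)$-pseudorandom and let $m=|\calh|$. There are $K,c>0$, depending only on $m,r,C,p$,
such that for every dominated family $u$ and every $e\in\calh$,
\begin{equation}\label{e2.2}
|\Lambda(u)|\le K\big(\|u_e\|_{\Se}+\eta\big)^c.
\end{equation}
Consequently, if $f_e,g_e$ are $\calb_e$-measurable, $0\le f_e,g_e\le w_e$ and $\|f_e-g_e\|_{\Se}\le\alpha$ for all $e\in\calh$, then
\begin{equation}\label{e2.3}
|\Lambda(f)-\Lambda(g)|\le mK(\alpha+\eta)^c.
\end{equation}
\end{thm}
The counting lemma \cite[Theorem 7.1]{DKK} compares functions bounded by $\nu_e$ with functions bounded by a constant $\zeta\ge1$.
It follows from \eqref{e2.3} after dividing both families by $\zeta$.

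The proof is a form of the densification method of Conlon, Fox and Zhao \cite{CFZ}, in which the factors are made bounded one at a time.
Its arrangement is closest to that used by Tao and Ter\"av\"ainen \cite[Section 8]{TT} for the Gowers norms (see also \cite{DK2}), and its
Cauchy--Schwarz step is that of \cite[Claim 7.3]{DKK}. We follow a single signed family, rather than two families in parallel, and we replace
each factor by the \emph{sign} of the marginal of the others. Hence no closeness in the cut norm has to be maintained along the way, and
the argument is the iteration of one inequality.
\medskip

\noindent 2.3. \textbf{Regularity lemma.} The other principal result of \cite{DKK} is a regularity lemma. We do not need it for the theorems above,
but it too has a short proof, which we include in Section 7.

For a finite partition $\calp$, let $f_{\calp}$ be the conditional expectation of $f$ on the algebra generated by $\calp$, and let $\iota(\calp)$
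be the least measure of a cell. Following \cite{BCCZ,DKK}, we call $f\in L_1(\bbx,\calb_e,\bmu)$ \emph{$(C,\eta,p)$-regular} if
$\|f_{\calp}\|_{L_p}\le C$ for every $e$-partition $\calp$ with $\iota(\calp)\ge\eta$.
\begin{thm}[{\cite[Theorem 2.1]{DKK}}]\label{t2.3}
Let $n\ge r\ge2$, $C>0$, $1<p\le\infty$ and $0<\sigma\le1$, and let $F\colon\mathbb{N}\to\mathbb{R}$ be increasing with $F(j)\ge j+1$.
Put $s=\min\{2,p\}$. There is a positive integer\, $\mathrm{Reg}$ for which the following holds with $\eta=1/\mathrm{Reg}$.
In an $\eta$-nonatomic $r$-uniform hypergraph system on $[n]$, let $f^e\in L_1(\bbx,\calb_e,\bmu)$ $(e\in\calh)$ be nonnegative and
$(C,\eta,p)$-regular. Then there are a positive integer $M\le\mathrm{Reg}$ and, for each $e\in\calh$, $e$-partitions $\calp_e$ and $\calq_e$ such that
$\calq_e$ refines $\calp_e$, $\iota(\calp_e)\ge1/M$, $\iota(\calq_e)\ge\eta$ and
\[ \|f^e_{\calp_e}\|_{L_p}\le C,\qquad \|f^e_{\calq_e}-f^e_{\calp_e}\|_{L_s}\le\sigma,\qquad \|f^e-f^e_{\calq_e}\|_{\Se}\le\frac{1}{F(M)}. \]
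\end{thm}


\section{Background material}

\noindent 3.1. \textbf{Weak regularity.} The next lemma is the weak regularity lemma of Frieze and Kannan \cite{FK} for the bounded
function $f/w$ and the measure $w\,d\bmu$. The proof is the usual one.
\begin{lem}\label{l3.1}
Let $e\in\calh$ and $\alpha>0$. Let $f,w$ be $\calb_e$-measurable with $0\le f\le w$, $w\ge1$ and $\int w\,d\bmu\le L$.
Then there are an $e$-partition with at most $2^{rL^2/\alpha^2}$ cells and a function $a\colon\bbx\to[0,1]$, constant on each cell,
such that $\|f-aw\|_{\Se}\le\alpha$ and $\int_Pf\,d\bmu=\int_Paw\,d\bmu$ for every cell $P$.
\end{lem}
\begin{proof}
For an $e$-partition $\calp$, let $a^{\calp}$ take the value $\int_Pf\,d\bmu\big/\!\int_Pw\,d\bmu$ on $P\in\calp$, and the value $0$ on null cells.
This is the orthogonal projection of $f/w$, in $L_2(w\,d\bmu)$, onto the functions which are constant on cells. Its energy
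$\int(a^{\calp})^2w\,d\bmu$ lies in $[0,L]$.

Start with $\calp=\{\bbx\}$. If $|\int_A(f-a^{\calp}w)\,d\bmu|>\alpha$ for some $A=\bigcap_{d\in\partial e}A_d\in\Se$, refine $\calp$ by the sets $A_d$.
The resulting $e$-partition $\calq$ has at most $2^r|\calp|$ cells, and $A$ is a union of some of them. By the Cauchy--Schwarz inequality and orthogonality,
\[ \alpha^2<\Big(\int_A(a^{\calq}-a^{\calp})w\,d\bmu\Big)^2\le L\Big(\int(a^{\calq})^2w\,d\bmu-\int(a^{\calp})^2w\,d\bmu\Big). \]
So the process stops after at most $L^2/\alpha^2$ refinements.
\end{proof}

\noindent 3.2. \textbf{The dense removal lemma.} We use the removal lemma in the form given by Tao \cite{Tao1}, which includes a bound on
the complexity. For the formulation with arbitrary probability spaces, see \cite{DK1}.
\begin{thm}\label{t3.2}
Given $n\ge r\ge2$ and $0<\kappa\le1$, there are $0<\Delta\le1$ and a positive integer $k$ for which the following holds in every
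$r$-uniform hypergraph system on~$[n]$. If $E_e\in\calb_e$ $(e\in\calh)$ and $\bmu(\bigcap_{e}E_e)\le\Delta$, then there are sets $F_e\in\calb_e$
of complexity at most $k$ such that $\bigcap_eF_e=\emptyset$ and $\bmu(E_e\setminus F_e)\le\kappa$ for all $e\in\calh$.
\end{thm}


\section{Pseudorandom families}

\noindent 4.1. \textbf{Definition.} We restate \cite[Definition 6.1]{DKK}, writing marginals as conditional expectations.
Throughout, $q$ is the conjugate exponent of $p$.
\begin{defn}\label{d4.1}
Let $C\ge1$, $0<\eta<1$ and $1<p\le\infty$. A family of nonnegative functions $\nu_e\in L_1(\bbx,\calb_e,\bmu)$ $(e\in\calh)$ is
\emph{$(C,\eta,p)$-pseudorandom} if it has the following three properties.
\begin{enumerate}
\item[(C1)] $\int\prod_{e\in\calg}\nu_e\,d\bmu\ge1-\eta$ whenever $\emptyset\ne\calg\subseteq\calh$.
\item[(C2)] To each $e\in\calh$ corresponds a $\calb_e$-measurable $\psi_e$ with $\|\psi_e\|_{L_p}\le C$ such that
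\begin{enumerate}
\item[(a)] $\|\nu_e-\psi_e\|_{\Se}\le\eta$, and
\item[(b)] $|\int(\nu_e-\psi_e)\,GG'\,d\bmu|\le\eta$ whenever each of $G$ and $G'$ has the form
$\ave(\prod_{e'\in\calh\setminus\{e\}}g_{e'}\,|\,\calb_e)$, where every $g_{e'}$ is $\calb_{e'}$-measurable and satisfies either
$0\le g_{e'}\le\nu_{e'}$ or\, $0\le g_{e'}\le1$.
\end{enumerate}
\item[(C3)] Let $\ell$ be the least even integer with $\ell\ge2q+(1-1/C)+1/p$. For $e\in\calh$ and $\emptyset\ne\calg\subseteq\calh\setminus\{e\}$,
the function $\nu_{e,\calg}=\ave(\prod_{e'\in\calg}\nu_{e'}\,|\,\calb_e)$ satisfies $\int\nu_{e,\calg}^{\ell}\,d\bmu\le C+\eta$.
\end{enumerate}
\end{defn}
We have $\ell>2q$ unless $C=1$ and $p=\infty$, in which case $\ell=2q=2$. Also, testing (C2.a) on the set $\bbx$ gives
\begin{equation}\label{e4.1}
\int w_e\,d\bmu\le L, \quad\text{where } L=C+2.
\end{equation}

\noindent 4.2. \textbf{Marginals of dominated families.} The counting lemma uses pseudorandomness only through \eqref{e4.1} and the next two estimates.
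\begin{lem}\label{l4.2}
There is $0<\theta\le1/2$, depending only on $C$ and $p$, with the following property. Let $\langle\nu_e:e\in\calh\rangle$ be
$(C,\eta,p)$-pseudorandom, let $m=|\calh|$, let $u$ be dominated, and let $e\in\calh$. Then $D=\ave(\prod_{e'\ne e}u_{e'}\,|\,\calb_e)$ satisfies
\begin{enumerate}
\item[(a)] $\|D\|_{L_{2q}}\le2^mC\big(\|D\|_{L_1}^{\theta}+\eta^{1/2}\big)$, and
\item[(b)] $\int w_eD^2\,d\bmu\le(C+1)\|D\|_{L_{2q}}^2+16^m\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\nu_{e,\emptyset}=1$ and
\[ W=\ave\Big(\prod_{e'\ne e}w_{e'}\,\Big|\,\calb_e\Big)=\sum_{\calg\subseteq\calh\setminus\{e\}}\nu_{e,\calg}. \]
The sum has $b=2^{m-1}$ terms, and so $\|W\|_{L_\ell}\le2^mC$ by (C3). In particular, $D$ is well defined, and $|D|\le W$.
\smallskip

\noindent (a) If $\ell>2q$, define $\theta$ by $1/(2q)=\theta+(1-\theta)/\ell$. Then $0<\theta\le1/2$ and, by H\"older's inequality,
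\[ \|D\|_{L_{2q}}\le\|D\|_{L_1}^{\theta}\|W\|_{L_\ell}^{1-\theta}\le2^mC\|D\|_{L_1}^{\theta}. \]
Otherwise $C=1$ and $\ell=2q=2$, and we take $\theta=1/2$. Conditions (C1) and (C3) give
$\|\nu_{e,\calg}-1\|_{L_2}^2\le(1+\eta)-2(1-\eta)+1=3\eta$, whence $\|W-b\|_{L_2}\le2^m\eta^{1/2}$. Now take $L_2$ norms in the pointwise inequality
\[ |D|\le\min\{|D|,b\}+|W-b|\le(b|D|)^{1/2}+|W-b|. \]

\noindent (b) For $e'\ne e$, write $u_{e'}=(h^+-h^-)(1+\nu_{e'})$, where $h^{\pm}$ are the positive and negative parts of $u_{e'}/w_{e'}$.
Since $0\le h^{\pm}\le1$, this expresses $u_{e'}$ as a signed sum of four functions of the kind allowed in (C2.b). Hence $D^2$ is a signed sum
of at most $16^m$ products $GG'$ as in (C2.b), and $|\int(\nu_e-\psi_e)D^2\,d\bmu|\le16^m\eta$. By H\"older's inequality, we also have
$|\int(1+\psi_e)D^2\,d\bmu|\le(C+1)\|D\|_{L_{2q}}^2$. Adding the two bounds gives (b).
\end{proof}


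\section{Relative counting lemma}

In this section we prove Theorem \ref{t2.2}. Let $\theta$ be as in Lemma \ref{l4.2}. The key step is that any one factor can be exchanged
for a sign, at a polynomial cost.
\begin{claim}\label{c5.1}
There is $K_0=K_0(m,C)\ge1$ such that, for every dominated family $u$ and every $e\in\calh$, one can replace $u_e$ by a $\calb_e$-measurable
function with values in $\{-1,1\}$ so that the new family $u'$ satisfies
\[ |\Lambda(u)|+\eta\le K_0\big(|\Lambda(u')|+\eta\big)^{\theta}. \]
\end{claim}
\begin{proof}
Let $D$ be as in Lemma \ref{l4.2}. By the Cauchy--Schwarz inequality, \eqref{e4.1} and Lemma \ref{l4.2}(b),
\begin{equation}\label{e5.1}
\int w_e|D|\,d\bmu\le\Big(L\int w_eD^2\,d\bmu\Big)^{1/2}\le L\big(\|D\|_{L_{2q}}+4^m\eta^{1/2}\big).
\end{equation}
For the family $\langle w_{e'}:e'\in\calh\rangle$ itself, this shows that $\prod_{e'\in\calh}w_{e'}$ is integrable. Thus $\Lambda$ is defined on all dominated
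families, and $\Lambda(u)=\int u_eD\,d\bmu$ by Fubini's theorem. In particular, $|\Lambda(u)|$ is at most the left side of \eqref{e5.1}.

Let $u'_e$ equal $1$ where $D\ge0$, and $-1$ elsewhere. Then $\Lambda(u')=\|D\|_{L_1}$. Since $\eta\le\eta^{1/2}\le\eta^{\theta}$, the claim follows from
\eqref{e5.1} and Lemma \ref{l4.2}(a), with $K_0=L(2^{m+1}C+4^m)+1$.
\end{proof}
\begin{proof}[Proof of Theorem \emph{\ref{t2.2}}]
Fix $u$ and $e$. The family produced by Claim \ref{c5.1} is again dominated, because all the weights are at least $1$. We may therefore apply
the claim successively at the $m-1$ edges other than $e$. We arrive at a family $v$ in which $v_e=u_e$, every other $v_{e'}$ takes
values in $\{-1,1\}$, and
\begin{equation}\label{e5.2}
|\Lambda(u)|\le K_0^2\big(|\Lambda(v)|+\eta\big)^c, \quad\text{where } c=\theta^{m-1}.
\end{equation}
Here we used that $1+\theta+\theta^2+\cdots\le2$.

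Fix the coordinates outside $e$. Each $v_{e'}$ with $e'\ne e$ then depends only on the coordinates in $e\cap e'$, and this set is contained in
some $d\in\partial e$. Grouping the factors accordingly, we can write $\prod_{e'\ne e}v_{e'}=\prod_{d\in\partial e}\chi_d$, where $\chi_d$ is
$\calb_d$-measurable with values in $\{-1,1\}$. This product is constant on each cell of the $e$-partition generated by the sets $[\chi_d=1]$.
So its integral against $u_e$ is at most $2^r\|u_e\|_{\Se}$ in absolute value. Averaging over the fixed coordinates, we get
$|\Lambda(v)|\le2^r\|u_e\|_{\Se}$. Together with \eqref{e5.2}, this proves \eqref{e2.2} with $K=2^rK_0^2$.

For \eqref{e2.3}, change $f$ into $g$ one edge at a time. Since $|f_e-g_e|\le w_e$, each of the $m$ differences equals $\Lambda(u)$ for a dominated
family $u$ with $u_e=f_e-g_e$, and \eqref{e2.2} applies.
\end{proof}


\section{Relative removal lemma}

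We now prove Theorem \ref{t2.1}.
\medskip

\noindent 6.1. \textbf{Choice of the parameters.} We may let the parameters depend on $m=|\calh|$, and take the worst case over
$1\le m\le\binom nr$ at the end. (For $\calh=\emptyset$ the hypothesis fails, since we will have $\delta<1$.) With $L=C+2$, set
\[ t=\frac{\ee}{3L} \quad\text{and}\quad \kappa=\Big(\frac{\ee}{3C}\Big)^q. \]
Let $\Delta$ and $k$ be given by Theorem \ref{t3.2} for this $\kappa$, and let $K$ and $c$ be given by Theorem \ref{t2.2}.
Put $\delta=t^m\Delta/2$, choose $\alpha>0$ with $mK(2\alpha)^c\le\delta$, and set
\[ N=2^{rL^2/\alpha^2}k^{2^r} \quad\text{and}\quad \eta=\min\Big\{\alpha,\frac{\ee}{3N}\Big\}. \]

\noindent 6.2. \textbf{Proof of Theorem \ref{t2.1}.} For each $e\in\calh$, apply Lemma \ref{l3.1} to $f_e$ and $w_e$, as we may by \eqref{e4.1}.
We obtain an $e$-partition $\calr_e$ and a step function $a_e$. Define
\[ g_e=a_ew_e \quad\text{and}\quad E_e=[a_e\ge t]. \]
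Then $0\le g_e\le w_e$ and $\|f_e-g_e\|_{\Se}\le\alpha$. Moreover, $g_e\ge t\mathbf{1}_{E_e}$ because $w_e\ge1$. Hence, by \eqref{e2.3},
\[ t^m\,\bmu\Big(\bigcap_{e\in\calh}E_e\Big)\le\Lambda(g)\le\Lambda(f)+\delta\le2\delta=t^m\Delta. \]
Theorem \ref{t3.2} now provides sets $F_e\in\calb_e$ of complexity at most $k$ with $\bigcap_eF_e=\emptyset$ and $\bmu(E_e\setminus F_e)\le\kappa$.

It remains to bound the integral of $f_e$ over $\bbx\setminus F_e\subseteq(\bbx\setminus E_e)\cup(E_e\setminus F_e)$.
The set $\bbx\setminus E_e$ is a union of cells of $\calr_e$ on which $a_e<t$, and so
\begin{equation}\label{e6.1}
\int_{\bbx\setminus E_e}f_e\,d\bmu=\int_{\bbx\setminus E_e}a_ew_e\,d\bmu\le tL=\frac{\ee}{3}.
\end{equation}
The set $E_e\setminus F_e$ is a union of cells of the common refinement of $\calr_e$ and the partitions $\calp_d$ $(d\subsetneq e)$ which witness
the complexity bound. This refinement is an $e$-partition with at most $N$ cells. Applying (C2.a) on each cell, and then H\"older's inequality, we find that
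\begin{equation}\label{e6.2}
\int_{E_e\setminus F_e}f_e\,d\bmu\le\int_{E_e\setminus F_e}\nu_e\,d\bmu\le\int_{E_e\setminus F_e}\psi_e\,d\bmu+N\eta
\le C\kappa^{1/q}+N\eta\le\frac{2\ee}{3}.
\end{equation}
Adding \eqref{e6.1} and \eqref{e6.2} gives \eqref{e2.1}. \qed


\section{Regularity lemma}

This section contains the proof of Theorem \ref{t2.3}, and is independent of Sections 3--6. As in \cite{DKK}, we run an energy increment
argument based on uniform convexity. The only difficulty is to keep all the cells large. We achieve this by adding a little random noise to the sets
by which we refine. This takes the place of the H\"older-type inequality and the partition lemmas of \cite{DKK}.
\medskip

\noindent 7.1. \textbf{Preliminary tools.} The first tool is the inequality of Ball, Carlen and Lieb \cite{BCL}: for $1<s\le2$ and $x,y\in L_s$,
\[ \|x\|_{L_s}^2+(s-1)\|y\|_{L_s}^2\le\tfrac12\big(\|x+y\|_{L_s}^2+\|x-y\|_{L_s}^2\big). \]
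Suppose that $\calq$ refines $\calp$, and take $x=(f_{\calq}+f_{\calp})/2$ and $y=(f_{\calq}-f_{\calp})/2$.
Since $x_{\calp}=f_{\calp}$, we have $\|x\|_{L_s}\ge\|f_{\calp}\|_{L_s}$, and therefore
\begin{equation}\label{e7.1}
\frac{s-1}{2}\,\|f_{\calq}-f_{\calp}\|_{L_s}^2\le\|f_{\calq}\|_{L_s}^2-\|f_{\calp}\|_{L_s}^2.
\end{equation}
The second tool is the following lemma.
\begin{lem}\label{l7.1}
Let $0<\tau\le1/2$ and $0<\beta\le1$, and put $\beta'=\tau^{2r}\beta^3/(r2^{r+4})$. Assume that the system is $\beta'$-nonatomic.
Let $e\in\calh$, $A\in\Se$ and $u\in L_1$. Then every $e$-partition $\calp$ with $\iota(\calp)\ge\beta$ is refined by an $e$-partition $\calq$ with
$\iota(\calq)\ge\beta'$ such that some union $B$ of cells of $\calq$ satisfies $\int_{A\triangle B}|u|\,d\bmu\le2r\tau\|u\|_{L_1}$.
\end{lem}
\begin{proof}
Order $e$ cyclically, and for $i\in e$ let $d_i$ be $e$ with the successor of $i$ removed. Then $i\in d_i$ and $\partial e=\{d_i:i\in e\}$.
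Write $A=\bigcap_{i\in e}A_i$ with $A_i\in\calb_{d_i}$.

Split each $X_i$ $(i\in e)$ into finitely many pieces of measure at most $\beta'$. (All but finitely many atoms can be put into one such piece, and
the nonatomic part can be divided by Sierpi\'nski's theorem.) Select each piece independently with probability $\tau$, and let $R_i$ be
the set of $\mathbf{x}\in\bbx$ whose $i$th coordinate lies in a selected piece. Let $\calq$ be the refinement of $\calp$ by the sets
$B_i=A_i\triangle R_i\in\calb_{d_i}$, and let $B=\bigcap_{i\in e}B_i$. Since $A\triangle B\subseteq\bigcup_{i\in e}R_i$, the expectation of
$\int_{A\triangle B}|u|\,d\bmu$ is at most $r\tau\|u\|_{L_1}$. So the required bound on this integral holds with probability at least $1/2$.

Fix $P\in\calp$ and, for each $i\in e$, a choice between $B_i$ and its complement. Let $Z$ be the intersection of $P$ with the chosen sets.
Each point of $P$ belongs to $Z$ with probability at least $\tau^r$, and so the expectation of $\bmu(Z)$ is at least $\tau^r\beta$.
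The events $\mathbf{x}\in Z$ and $\mathbf{y}\in Z$ are independent unless $x_i$ and $y_i$ lie in the same piece for some $i\in e$.
Such pairs $(\mathbf{x},\mathbf{y})$ have measure at most $r\beta'$, so the variance of $\bmu(Z)$ is at most $r\beta'$.
There are at most $2^r/\beta$ sets $Z$. By Chebyshev's inequality, the probability that one of them has measure less than $\tau^r\beta/2$ is at most
\[ \frac{2^r}{\beta}\cdot\frac{4r\beta'}{\tau^{2r}\beta^2}=\frac14. \]
Since $\tau^r\beta/2\ge\beta'$, some outcome has both of the required properties.
\end{proof}

\noindent 7.2. \textbf{Proof of Theorem \ref{t2.3}.} We first obtain the estimate in the cut norm.
\begin{claim}\label{c7.2}
For each positive integer $M$ there is an integer $M^+\ge M$, depending only on $M,r,C,p,F$, with the following property.
Let $\eta\le1/M^+$, let the system be $\eta$-nonatomic, and let $f\in L_1(\bbx,\calb_e,\bmu)$ be nonnegative and $(C,\eta,p)$-regular.
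Then every $e$-partition $\calp$ with $\iota(\calp)\ge1/M$ is refined by an $e$-partition $\calq$ with $\iota(\calq)\ge1/M^+$ and
$\|f-f_{\calq}\|_{\Se}\le1/F(M)$.
\end{claim}
\begin{proof}
Put $\alpha=1/F(M)$ and $\tau=\min\{1/2,\alpha/(8rC)\}$, and fix an integer $T>8C^2/((s-1)\alpha^2)$. In the notation of Lemma \ref{l7.1}, let
$\beta_0=1/M$ and $\beta_{i+1}=\beta_i'$. Set $M^+=\lceil1/\beta_T\rceil$.

Start from $\calp_0=\calp$. Suppose that $i<T$, that $\iota(\calp_i)\ge\beta_i$, and that $u=f-f_{\calp_i}$ satisfies $|\int_Au\,d\bmu|>\alpha$ for some
$A\in\Se$. Regularity, applied to the trivial partition, gives $\|f\|_{L_1}\le C$, and so $\|u\|_{L_1}\le2C$. Lemma \ref{l7.1} then yields a refinement
$\calp_{i+1}$ with $\iota(\calp_{i+1})\ge\beta_{i+1}$ and a union $B$ of its cells such that
\[ \|f_{\calp_{i+1}}-f_{\calp_i}\|_{L_s}\ge\Big|\int_Bu\,d\bmu\Big|\ge\alpha-4r\tau C\ge\frac{\alpha}{2}. \]
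If this step could be performed $T$ times, then \eqref{e7.1} would give $\|f_{\calp_T}\|_{L_s}^2\ge T(s-1)\alpha^2/8>C^2$.
This contradicts regularity, since $\iota(\calp_T)\ge\eta$ and $s\le p$. Hence one of the partitions $\calp_i$ is as required.
\end{proof}
To finish, let $J=\lceil2n^rC^2/((s-1)\sigma^2)\rceil$, $M_0=1$, $M_{j+1}=M_j^+$ and $\mathrm{Reg}=M_J$. For each $e\in\calh$, Claim \ref{c7.2} gives
successively finer $e$-partitions $\{\bbx\}=\calp_{e,0},\dots,\calp_{e,J}$ with $\iota(\calp_{e,j})\ge1/M_j\ge\eta$ and
$\|f^e-f^e_{\calp_{e,j+1}}\|_{\Se}\le1/F(M_j)$ for $j<J$. By \eqref{e7.1} and regularity,
\[ \sum_{j<J}\,\sum_{e\in\calh}\|f^e_{\calp_{e,j+1}}-f^e_{\calp_{e,j}}\|_{L_s}^2\le\frac{2n^rC^2}{s-1}\le J\sigma^2. \]
Choose $j<J$ for which the inner sum is at most $\sigma^2$, and take $M=M_j$, $\calp_e=\calp_{e,j}$ and $\calq_e=\calp_{e,j+1}$.
The bound $\|f^e_{\calp_e}\|_{L_p}\le C$ holds by regularity, and the other two bounds hold by construction. \qed


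\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \textit{Sharp uniform convexity and smoothness inequalities for trace norms},
Invent. Math. 115 (1994), 463--482.

\bibitem{BCCZ} C. Borgs, J. T. Chayes, H. Cohn and Y. Zhao, \textit{An $L^p$ theory of sparse graph convergence I: limits, sparse random
graph models, and power law distributions}, Trans. Amer. Math. Soc. 372 (2019), 3019--3062.

\bibitem{CDV} S. Casacuberta, C. Dwork and S. Vadhan, \textit{Complexity-theoretic implications of multicalibration}, arXiv:2312.17223.

\bibitem{Co} D. Conlon, \textit{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \textit{A relative Szemer\'edi theorem}, Geom. Funct. Anal. 25 (2015), 733--762.

\bibitem{DK1} P. Dodos and V. Kanellopoulos, \textit{Ramsey Theory for Product Spaces}, Mathematical Surveys and Monographs, Vol. 212,
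American Mathematical Society, 2016.

\bibitem{DK2} P. Dodos and V. Kanellopoulos, \textit{Uniformity norms, their weaker versions, and applications}, arXiv:1610.00487.

\bibitem{DKK} P. Dodos, V. Kanellopoulos and Th. Karageorgos, \textit{$L_p$ regular sparse hypergraphs}, arXiv:1510.07139.

\bibitem{FK} A. Frieze and R. Kannan, \textit{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem{Go} W. T. Gowers, \textit{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. 166 (2007), 897--946.

\bibitem{GT} B. Green and T. Tao, \textit{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.

\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, \textit{The counting lemma for regular $k$-uniform hypergraphs},
Random Structures Algorithms 28 (2006), 113--179.

\bibitem{Ne} R. Nenadov, \textit{Simplified dense model theorem for random discrete structures}, arXiv:2610.39176.

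\bibitem{RSk} V. R\"odl and J. Skokan, \textit{Regularity lemma for $k$-uniform hypergraphs}, Random Structures Algorithms 25 (2004), 1--42.

\bibitem{Tao1} T. Tao, \textit{A variant of the hypergraph removal lemma}, J. Combin. Theory Ser. A 113 (2006), 1257--1280.

\bibitem{Tao2} T. Tao, \textit{The Gaussian primes contain arbitrarily shaped constellations}, J. Anal. Math. 99 (2006), 109--176.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \textit{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions},
arXiv:2107.02158.

\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan, \textit{Regularity, boosting, and efficiently simulating every high-entropy distribution},
Proc. 24th IEEE Conference on Computational Complexity (2009), 126--136.

\end{thebibliography}

\end{document}
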